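\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Zero-Set Diagonals of Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every $n\ge 1$ there is a locally compact, locally countable space with countable extent whose diagonal is a zero-set and has rank exactly $n$. This confirms a conjecture of Arhangel'skii and Buzyakova. The case $n=1$ gives a negative answer to Bella's question whether a space with a regular $G_\delta$-diagonal must have a rank $2$ diagonal. There is a collectionwise normal counterexample, and also a separable one.

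More generally, the known implications between submetrizability and having a rank $n$, strong rank $n$, regular $G_\delta$ or zero-set diagonal are the only ones, even among locally compact spaces with countable extent. All results are in ZFC.
\end{abstract}

\section{Introduction}

A space $X$ has a \emph{rank $n$ diagonal} if it has countably many open covers such that, given distinct points $x$ and $y$, one of these covers contains no chain of $n$ sets leading from $x$ to $y$. By Ceder \cite{Ceder}, rank $1$ means that the diagonal $\Delta$ is a $G_\delta$ subset of $X^2$. The higher ranks go back to Ishii \cite{Ishii}, and measure how close $X$ comes to being submetrizable. One can also strengthen a $G_\delta$-diagonal inside the square, by asking that $\Delta$ be a \emph{regular $G_\delta$} (a countable intersection of closed neighborhoods) or a \emph{zero-set}. These conditions have much the same consequences as high rank. For instance, a ccc space has size at most $\cont$ if it has a rank $2$ diagonal (Bella \cite{Bella}), and also if it has a regular $G_\delta$-diagonal (Buzyakova \cite{Buz06}).

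Two basic problems about this hierarchy have remained open. The first, from 1987, is due to Bella \cite{Bella}: does every space with a regular $G_\delta$-diagonal have a rank $2$ diagonal? It is repeated in \cite{AB}, in \cite[Question~2.1]{BBR} and in \cite{Gotchev}. The last two papers point out that no space was known with a regular $G_\delta$-diagonal and without even a \emph{strong} rank $2$ diagonal. The second is the conjecture of Arhangel'skii and Buzyakova \cite{AB} (see also \cite[Conjecture~3.15]{Gotchev}) that for every $n$ some Tychonoff space has a rank $n$ diagonal but no rank $n+1$ diagonal. Ranks $2$ and $3$ are realized in \cite{AB}, and ranks $4$ and $5$ by Yu and Yun \cite{YY}.

We settle both problems together. According to Theorem~\ref{th:ranks}, every $n\ge1$ is the exact rank of a zero-set diagonal, in a locally compact, locally countable space with countable extent. It is also the exact rank of a regular $G_\delta$-diagonal in a separable space of this kind, so Bella's question has a negative answer even for ccc spaces. The examples come from Theorem~\ref{th:represent}, which turns a countable space, possibly far from Hausdorff, into a locally compact space with matching diagonal properties. The same theorem determines all the implications between these properties (Theorem~\ref{th:complete}). In particular, a diagonal of infinite rank need not be a zero-set.

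Normality changes the picture, since a normal space with countable extent and a rank $3$ diagonal is submetrizable. It does not affect Bella's question, however. Theorem~\ref{th:normal} gives a collectionwise normal, locally compact space with countable extent and a zero-set diagonal of rank exactly $1$. Buzyakova \cite{Buz05} proved that a space $X$ with a zero-set diagonal is submetrizable when $X^2$ has countable extent, and this example shows that $X^2$ cannot be replaced by $X$.

The underlying recursion is van Douwen's technique \cite{vD} for refining a separable metrizable topology to a locally compact one, a ZFC relative of the Kunen line \cite{JKR}. Spaces made in that way are submetrizable by design. Ours instead map countable-to-one into the Cantor set, and we use the recursion to control what an arbitrary open cover does on almost every fiber. Section~\ref{sec:rep} sets this up, Section~\ref{sec:normal} treats normal spaces, and Section~\ref{sec:ex} contains the remaining examples, including Moore spaces of every finite rank $n\ge 2$.

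\section{Representing Countable Templates}\label{sec:rep}

\subsection{Diagonal Properties}

Spaces are Tychonoff unless we say otherwise, and `locally compact' includes Hausdorff. In a locally compact, locally countable space every point has a countable local base of countable compact open sets. A space has \emph{countable extent} if all its closed discrete subsets are countable, and is \emph{submetrizable} if it has a coarser metrizable topology.

For a cover $\U$ of $X$ and $A\subseteq X$, let $\St(A,\U)$ be the union of the members of $\U$ that meet $A$. Put $\St^0(x,\U)=\{x\}$ and $\St^{n+1}(x,\U)=\St(\St^n(x,\U),\U)$. Thus $y\in\St^n(x,\U)$ if and only if there are points $x=x_0,x_1,\ldots,x_n=y$ such that each consecutive pair lies in a member of $\U$. This relation is symmetric in $x$ and $y$.

Let $n\ge1$. Then $X$ has a \emph{rank $n$ diagonal} if there are open covers $\U_m$, for $m\in\omega$, such that for all distinct $x$ and $y$ there is an $m$ with $y\notin\St^n(x,\U_m)$. Requiring $y\notin\cl{\St^n(x,\U_m)}$ instead defines a \emph{strong rank $n$ diagonal}. The diagonal has \emph{rank exactly $n$} if it has rank $n$ but not rank $n+1$, and \emph{infinite rank} if it has rank $n$ for all $n$. The following implications are well known (see \cite{AB,BBR,Gotchev,Zenor}).
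\begin{equation}\label{eq:imp}
\begin{gathered}
\text{submetrizable}\Rightarrow\text{infinite rank}\Rightarrow\text{rank }n+1,\\
\text{rank }n+1\Rightarrow\text{strong rank }n\Rightarrow\text{rank }n,\\
\text{submetrizable}\Rightarrow\text{zero-set}\Rightarrow\text{regular }G_\delta,\\
\text{strong rank }2\Rightarrow\text{regular }G_\delta\Rightarrow\text{strong rank }1.
\end{gathered}
\end{equation}
If $X^2\setminus\Delta$ is the union of clopen sets $C_k$, for $k\in\omega$, then $\Delta$ is the zero-set of $\sum_k2^{-k}\chi_{C_k}$. All our zero-set diagonals arise in this way.

Give the Cantor set $2^\omega$ its usual ultrametric $\rho$, and note that spheres of positive radius are clopen. A subset of $2^\omega$ is \emph{Bernstein} if both it and its complement meet every uncountable closed set. There are infinitely many pairwise disjoint Bernstein sets. A Bernstein set meets every uncountable closed set in $\cont$ points, and is non-meager in every non-empty open set.

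\subsection{Refining a Topology}

We first put van Douwen's recursion \cite{vD} in the form we need. Suppose we are given a set $X$ with a first countable topology $\sigma$ (no separation axioms are assumed), a $\sigma$-continuous map $\pi:X\to2^\omega$, and a partition $X=I\cup Z$. An \emph{approach} to a point $z$ of $Z$ is a sequence $(s_i)_{i\in\omega}$ in $X$, possibly with repetitions, that $\sigma$-converges to $z$ and has $\pi(s_i)\ne\pi(z)$ for all $i$. Assume that:
\begin{itemize}
\item[(H1)] $I$ carries a locally compact, locally countable topology, finer than the one induced by $\sigma$;
\item[(H2)] each point of $Z$ can be separated from every other point of $X$ by disjoint $\sigma$-open sets;
\item[(H3)] each point of $Z$ has been given an approach lying in $I$, its \emph{default} approach.
\end{itemize}
A \emph{request} consists of a countable set $D\subseteq X$, a set of $\cont$ points of $Z$ called \emph{candidates}, and for each candidate a \emph{proposed} approach lying in $D$.

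\begin{lemma}\label{l:refine}
Assume (H1)--(H3), and let at most $\cont$ requests be given. Then $X$ has a locally compact, locally countable topology $\tau\supseteq\sigma$ with the following properties.

(1) The space $I$ is a dense open subspace of $(X,\tau)$.

(2) Every request has a candidate whose proposed approach $\tau$-converges to it.

(3) There are a well order of $X$ and decreasing local bases $(B(x,k))_{k\in\omega}$, with $B(x,k)=\{x\}$ when $x$ is an isolated point of $I$, such that for each $z$ in $Z$
\[ B(z,k)=\{z\}\cup\bigcup_{i\ge k}B(s_i,k_i)\qquad(k\in\omega). \]
Here $(s_i)_i$ is a default or proposed approach to $z$ whose terms precede $z$, each $k_i\ge i$, and $\rho(\pi(u),\pi(z))=\rho(\pi(s_i),\pi(z))$ for all $u$ in $B(s_i,k_i)$.
\end{lemma}

\begin{proof}
List the requests as $R_\alpha$ for $\alpha<\kappa$, where $\kappa\le\cont$, and let $D_\alpha$ be the countable set of $R_\alpha$. Recursively pick a candidate $z_\alpha$ of $R_\alpha$ outside $\{z_\beta:\beta<\alpha\}\cup\bigcup_{\beta\le\alpha}D_\beta$, a set of size less than $\cont$. Assign to $z_\alpha$ the approach proposed by $R_\alpha$, and to every other point of $Z$ its default approach. Well order $X$ so that $I$ comes first, then the points of $Z$ that were not picked, and then the $z_\alpha$ in order of their indices. Since $z_\beta\notin D_\alpha$ when $\beta\ge\alpha$, the approach assigned to any point consists of earlier points.

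We define, for each $x$, a decreasing sequence of countable sets $B(x,k)$ containing $x$, so that
\begin{itemize}
\item[(a)] every $\sigma$-neighborhood of $x$ contains some $B(x,k)$, and
\item[(b)] if $u\in B(x,k)$ then $B(u,l)\subseteq B(x,k)$ for some $l$.
\end{itemize}
For $x$ in $I$ take a decreasing local base of countable compact open subsets of $I$, with $B(x,k)=\{x\}$ if $x$ is isolated. On $Z$ proceed by recursion. Let $(s_i)_i$ be the approach assigned to $z$, and let $\{O_j:j\in\omega\}$ be a $\sigma$-open local base at $z$. By (a) for $s_i$, we can choose $k_i\ge i$ so that $B(s_i,k_i)$ is contained in the $\sigma$-open set
\[ \{u:\rho(\pi(u),\pi(z))=\rho(\pi(s_i),\pi(z))\}, \]
and also in every $O_j$ for which $j\le i$ and $s_i\in O_j$. Define $B(z,k)$ by the formula in (3). Then (b) is inherited from the $s_i$. For (a), given $j$ take $k\ge j$ with $s_i\in O_j$ for all $i\ge k$, and observe that $B(z,k)\subseteq O_j$.

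By (b) there is a topology $\tau$ in which the sets $B(x,k)$ are open and form a local base at $x$. By (a) it contains $\sigma$. Clearly $I$, with its given topology, is an open subspace. So $\tau$ is Hausdorff, by (H1) and (H2). Every $B(x,k)$ is compact, by induction along the well order, since a neighborhood of $z$ contains all but finitely many of the sets $B(s_i,k_i)$. Each assigned approach $\tau$-converges to its point. This gives (2), and by another induction it shows that $I$ is dense.
\end{proof}

\subsection{Templates and Their Spaces}

A \emph{template} is a pair $(Y,F)$, where $Y$ is a non-empty countable, first countable space (no separation axioms are assumed), and $F$ is a dense subset of $Y$ equipped with a locally compact topology finer than the subspace topology. Neighborhoods in this topology on $F$ are called \emph{fine}. We say that the template has \emph{rank $n$}, has \emph{strong rank $n$}, or is \emph{regular}, if for all distinct $x$ and $y$ in $F$ there is an open cover $\V$ of $Y$ such that, respectively,
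\begin{itemize}
\item $y\notin\St^n(x,\V)$;
\item some fine neighborhood of $y$ misses $\St^n(x,\V)$;
\item there are fine neighborhoods $U$ of $x$ and $U'$ of $y$ such that no member of $\V$ meets both $U$ and $U'$.
\end{itemize}

Fix a template, and pairwise disjoint Bernstein sets $T$ and $B_y$, for $y\in Y$. Put
\[ I=T\times F,\qquad Z=\bigcup_{y\in Y}B_y\times\{y\},\qquad X=I\cup Z. \]
Let $\sigma$ be the topology that $X$ inherits from $2^\omega\times Y$, and let $\pi:X\to2^\omega$ and $q:X\to Y$ be the projections. The $\pi$-fiber over a point of $T$ is a copy of $F$, while each point of $Z$ is alone in its fiber. Part (3) of the next lemma says that on almost every copy of $F$ an open cover of $X$ joins at least as many pairs as some open cover of $Y$.

\begin{lemma}\label{l:reflect}
Give $T$ any locally compact, locally countable topology finer than its usual one. Then $X$ has a locally compact, locally countable topology, finer than $\sigma$, such that:

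(1) the product space $T\times F$ is a dense open subspace of $X$;

(2) $X$ has countable extent; and

(3) if $\U$ is an open cover of $X$, then for all but countably many $t$ in $T$ there is an open cover $\V$ of $Y$ such that, whenever $V\in\V$ and $x,x'\in V\cap F$, some member of $\U$ contains both $(t,x)$ and $(t,x')$.
\end{lemma}

\begin{proof}
The product topology on $T\times F$ satisfies (H1). Condition (H2) holds because each point of $Z$ is alone in its fiber. Default approaches exist because $T$ is dense in $2^\omega$ and $F$ is dense in $Y$.

For a family $\A$ of non-empty finite subsets of $X$, and $y$ in $Y$, let $K(\A,y)$ be the set of all $r$ in $2^\omega$ such that every neighborhood of $(r,y)$ in $2^\omega\times Y$ contains a member of $\A$. This is a closed set. We make one request for each pair $(\A,y)$ with $\A$ countable and $K(\A,y)$ uncountable. Its countable set is $D=\bigcup\A$. Its candidates are the $\cont$ points $z=(r,y)$ with $r\in(K(\A,y)\cap B_y)\setminus\pi(D)$. For such a $z$ choose $A_m\in\A$ inside the $m$th member of a decreasing $\sigma$-base at $z$, and propose the sequence that lists $A_0$, then $A_1$, and so on. There are at most $\cont$ requests, so Lemma~\ref{l:refine} gives a topology satisfying (1). It has the following property.
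\begin{itemize}
\item[$(*)$] If $\A$ is any family of non-empty finite subsets of $X$, and some $K(\A,y)$ is uncountable, then there is a point $z$ such that every neighborhood of $z$ contains a member of $\A$ that omits $z$.
\end{itemize}
Indeed, $2^\omega\times Y$ has a countable base. Choosing one member of $\A$ inside each basic set that contains one, we get a countable $\A'\subseteq\A$ with $K(\A',y)=K(\A,y)$. Now apply Lemma~\ref{l:refine}(2) to the request for $(\A',y)$.

For (2), let $E\subseteq X$ be uncountable, and let $\A$ be the family of singletons from $E$. For some $y$ the set $\{r:(r,y)\in E\}$ is uncountable, and it is contained in $K(\A,y)$. By $(*)$, $E$ has an accumulation point.

For (3), let $\A$ be the family of two-point subsets of $X$ that lie in no member of $\U$. Every point of $X$ has a neighborhood containing no member of $\A$, so by $(*)$ each $K(\A,y)$ is countable. Take any $t$ in $T$ outside the countable set $\bigcup_{y\in Y}K(\A,y)$. Then each $y$ in $Y$ has an open neighborhood $V_y$ such that $\{t\}\times V_y$ contains no member of $\A$. The cover $\V=\{V_y:y\in Y\}$ is as required.
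\end{proof}

\begin{theorem}\label{th:represent}
For every template $(Y,F)$ there are locally compact, locally countable spaces $X_d$ and $X_s$, of size $\cont$ and with countable extent, such that $X_s$ is separable and the following hold when $X$ is either of them.

(1) $X$ has a rank $n$ diagonal if and only if the template has rank $n$.

(2) $X$ has a strong rank $n$ diagonal if and only if the template has strong rank $n$.

(3) $X$ has a regular $G_\delta$-diagonal if and only if the template is regular.

(4) If the template is regular then $X_d$ has a zero-set diagonal.

(5) If $F=Y$ as sets, and $X$ is submetrizable, then the continuous real-valued functions on $Y$ separate points.
\end{theorem}

\begin{proof}
Let $X_d$ be the space of Lemma~\ref{l:reflect} when $T$ is discrete. For $X_s$, fix a countable dense subset $Q$ of $T$ and isolate its points. For each $t$ in $T\setminus Q$ choose a sequence in $Q$ converging to $t$, and let a basic neighborhood of $t$ consist of $t$ and a tail of this sequence. Let $X_s$ be the space of Lemma~\ref{l:reflect} for this topology on $T$. The countable set $Q\times F$ is dense in $X_s$. In both spaces $\pi$ and $q$ are continuous, each subspace $\{t\}\times F$ carries the fine topology, and $T\times U$ is open whenever $U$ is open in $F$.

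We start with the `if' parts of (1)--(3). For each $k$, split $X$ into two clopen sets according to the value of $\pi(u)(k)$. These covers witness every strong rank for points in different fibers. Likewise the clopen sets
\[ E_k=\{(u,v)\in X^2:\pi(u)(k)\ne\pi(v)(k)\} \]
miss $\Delta$ and cover all pairs of points in different fibers. What remains are the pairs $(t,x)$, $(t,y)$, where $t\in T$ and $x,y$ are distinct points of $F$. For each of the countably many pairs $(x,y)$ let $\V$ be the cover supplied by the template, and put $\U=\{q^{-1}(V):V\in\V\}$. Then for every $t$ in $T$ we have
\[ \St^n((t,x),\U)\subseteq q^{-1}(\St^n(x,\V)). \]
In case (1) this set omits $(t,y)$. In case (2) it misses $T\times U$ for some fine neighborhood $U$ of $y$. In case (3) the set $W=\bigcup\{O^2:O\in\U\}$ is an open neighborhood of $\Delta$ that misses $(T\times U)\times(T\times U')$, so $((t,x),(t,y))\notin\cl{W}$.

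Next, the `only if' parts. Given open covers $\U_m$ of $X$, for $m\in\omega$, use Lemma~\ref{l:reflect}(3) to find a single $t$ in $T$ which works for all of them, with corresponding covers $\V_m$ of $Y$. Two open subsets of $Y$ that meet must meet in a point of $F$. Hence, for all $x$ in $F$,
\[ \{t\}\times\big(F\cap\St^n(x,\V_m)\big)\subseteq\St^n((t,x),\U_m). \]
So if the $\U_m$ witness rank $n$, or strong rank $n$, for $X$, then the $\V_m$ witness the same for the template. For (3), suppose $\Delta=\bigcap_m\cl{W_m}$, where each $W_m$ is open and contains $\Delta$. Take $\U_m$ to be the family of open sets $O$ with $O^2\subseteq W_m$, and choose $t$ and $\V_m$ as above. For distinct $x,y$ in $F$ there are an $m$, and fine neighborhoods $U$ of $x$ and $U'$ of $y$, such that $(\{t\}\times U)\times(\{t\}\times U')$ misses $W_m$. Then no member of $\V_m$ meets both $U$ and $U'$.

For (4), take distinct $x,y$ in $F$, and let $U$, $U'$ and $\V$ witness regularity. We may assume that $U$ and $U'$ are compact and open in $F$. They are disjoint, since $\V$ is a cover. As $T$ is discrete, the set
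\[ C_{x,y}=\bigcup_{t\in T}(\{t\}\times U)\times(\{t\}\times U') \]
is open in $X_d^2$, and it misses $\Delta$. We check that it is closed. Let $(u,v)$ be in its closure. By continuity $\pi(u)=\pi(v)$; call this value $r$. Suppose $r\notin T$. Then $u=v$, and if $q(u)\in V\in\V$ then $q^{-1}(V)\times q^{-1}(V)$ is a neighborhood of $(u,v)$ missing $C_{x,y}$, a contradiction. So $r\in T$. The open set $(\{r\}\times F)^2$ contains $(u,v)$ and meets $C_{x,y}$ in a compact set, so $(u,v)\in C_{x,y}$. Thus $X_d^2\setminus\Delta$ is the union of the countably many clopen sets $E_k$ and $C_{x,y}$.

For (5), let $d$ be a metric inducing a coarser topology on $X$, and let $\U_m$ be the cover by open $d$-balls of radius $2^{-m}$. Choose $t$ and $\V_m$ as before. For $V$ in $\V_m$ the set $\{t\}\times V$ has $d$-diameter at most $2^{1-m}$. So for each $x$ in $Y$ the function $y\mapsto d((t,x),(t,y))$ is continuous on $Y$, and it vanishes only at $x$.
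\end{proof}

\section{Low Rank in the Normal Case}\label{sec:normal}

\subsection{A Zero-Set Diagonal of Rank One}

To get normality we let a single point be the limit of points from any positions in their fibers. There is then no continuous projection to a template, and we use part (3) of Lemma~\ref{l:refine} in its place.

\begin{theorem}\label{th:normal}
There is a collectionwise normal, locally compact, locally countable space with countable extent which has a zero-set diagonal but no rank $2$ diagonal.
\end{theorem}

\begin{proof}
Let $T$ be a Bernstein set and $Z=2^\omega\setminus T$. Let $F$ consist of distinct points $a$, $b$ and $w_j$, for $j\in\omega$. Put $X=I\cup Z$, where $I=T\times F$ is discrete. Define $\pi(t,x)=t$ on $I$ and $\pi(z)=z$ on $Z$, and let $\sigma$ consist of the $\pi$-preimages of open sets. Then (H1) and (H2) hold.

Call a subset of $X$ \emph{$m$-small} if it is a singleton, or has the form $\{(t,c),(t,w_j)\}$ with $c\in\{a,b\}$ and $j\ge m$. Such a set $A$ lies in one fiber, and we regard $\pi(A)$ as a point. All our approaches to a point $z$ will have the following form:
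\begin{itemize}
\item[$(\dagger)$] each $A_p=\{s_{2p},s_{2p+1}\}$ is $p$-small, and the distances $\rho(\pi(A_p),z)$ decrease strictly to $0$.
\end{itemize}
For the default approach take $s_{2p}=s_{2p+1}=(t_p,a)$, with suitable $t_p$ in $T$. Make one request for each sequence $(\A_p)_{p\in\omega}$ such that $\A_p$ is a countable family of $p$-small sets and
\[ K=\bigcap_{p\in\omega}\cl{\{\pi(A):A\in\A_p\}} \]
is uncountable. Its countable set is $D=\bigcup_p\bigcup\A_p$, and its candidates are the points of $(K\cap Z)\setminus\pi(D)$. For each candidate propose an approach of the form $(\dagger)$ with $A_p\in\A_p$. Give $X$ the topology of Lemma~\ref{l:refine}. Every subset of $2^\omega$ is separable, so by passing to countable subfamilies we obtain the following.
\begin{itemize}
\item[$(**)$] If each $\A_p$ is any family of $p$-small sets, and the set $K$ above is uncountable, then there are a point $z$ and sets $A_p\in\A_p$, omitting $z$, such that every neighborhood of $z$ contains all but finitely many $A_p$.
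\end{itemize}

\emph{The diagonal is a zero-set.} We claim that, for all $x$ and $m$, every non-empty intersection of $B(x,2m)$ with a fiber is $m$-small. This is clear for $x$ in $I$, and we continue by induction along the well order. Let $z$ be in $Z$. Its own fiber is $\{z\}$. By $(\dagger)$ and Lemma~\ref{l:refine}(3), the intersection of $B(z,2m)$ with any other fiber is contained in
\[ B(s_{2p},k_{2p})\cup B(s_{2p+1},k_{2p+1}) \]
for a single $p\ge m$. If $A_p$ has two points then both are in $I$, so this union is $A_p$, which is $m$-small. If $A_p=\{s\}$ then the union is contained in $B(s,2m)$, and the inductive hypothesis applies. The claim follows.

For distinct $x,y$ in $F$ let $C_{x,y}=\{((t,x),(t,y)):t\in T\}$, a set of isolated points of $X^2$. Any accumulation point of $C_{x,y}$ has both coordinates in one fiber and is not isolated, so it is $(z,z)$ for some $z$ in $Z$. But for large $m$ none of the sets $\{(t,x),(t,y)\}$ is $m$-small, and then $B(z,2m)^2$ misses $C_{x,y}$ by the claim. So $C_{x,y}$ is clopen. Together with the clopen sets $\{(u,v):\pi(u)(k)\ne\pi(v)(k)\}$, for $k\in\omega$, these sets have union $X^2\setminus\Delta$.

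\emph{There is no rank $2$ diagonal.} Let $\U$ be an open cover and $c\in\{a,b\}$. Let $T(\U,c)$ be the set of $t$ in $T$ such that, for infinitely many $j$, no member of $\U$ contains $\{(t,c),(t,w_j)\}$. This set is countable. Otherwise we could apply $(**)$ with $\A_p$ the family of $p$-small sets that lie in no member of $\U$, and a member of $\U$ containing $z$ would give a contradiction. Now given open covers $\U_m$, for $m\in\omega$, pick $t$ in $T$ outside all the sets $T(\U_m,c)$. For each $m$, if $j$ is large then $(t,w_j)$ shares a member of $\U_m$ with $(t,a)$ and a member with $(t,b)$. Hence $(t,b)\in\St^2((t,a),\U_m)$ for all $m$.

\emph{Extent and normality.} Here the argument is van Douwen's \cite{vD}. If $E\subseteq X$ is uncountable then so is $\pi(E)$, and $(**)$, applied to the singletons from $E$, gives an accumulation point of $E$. So $X$ has countable extent.

Let $H_0$ and $H_1$ be disjoint closed sets. Then $K=\cl{\pi(H_0)}\cap\cl{\pi(H_1)}$ is countable, since otherwise $(**)$, applied to the singletons from $H_0$ and $H_1$ alternately, would give a point of $H_0\cap H_1$. Each of the countably many points of $\pi^{-1}(K)$ has a clopen neighborhood that misses $H_0$ or $H_1$. Every other point has such a neighborhood of the form $\pi^{-1}(O)$, with $O$ one of the countably many clopen subsets of $2^\omega$. So $X$ has a countable cover, and therefore a partition, by clopen sets each missing $H_0$ or $H_1$. The union of the pieces that meet $H_0$ is clopen, contains $H_0$ and misses $H_1$. Thus $X$ is normal. As its discrete families of non-empty sets are countable, it is collectionwise normal.
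\end{proof}

Since submetrizable spaces have diagonals of infinite rank, we see that the hypothesis on the square in Buzyakova's theorem \cite{Buz05} is needed.

\begin{corollary}
A normal, locally compact space with countable extent and a zero-set diagonal need not be submetrizable.
\end{corollary}

\subsection{An Obstruction and a Problem}

Theorem~\ref{th:normal} has no analogue for ranks $3$ and above. We record the routine reason.

\begin{proposition}\label{p:normal3}
A normal space $X$ with countable extent and a rank $3$ diagonal is submetrizable.
\end{proposition}

\begin{proof}
Let the covers $\U_m$ witness rank $3$. For each $m$ take a maximal set $A_m$ no two of whose points lie in one member of $\U_m$. It is closed and discrete, so countable, and $\St(A_m,\U_m)=X$. For $a$ in $A_m$ we have $\cl{\St^1(a,\U_m)}\subseteq\St^2(a,\U_m)$, so there is a continuous function $f_{m,a}$ equal to $0$ on $\St^1(a,\U_m)$ and to $1$ off $\St^2(a,\U_m)$. If $y\notin\St^3(x,\U_m)$, pick $a$ in $A_m\cap\St^1(x,\U_m)$. Then $f_{m,a}(x)=0$ and $f_{m,a}(y)=1$. So countably many continuous functions separate the points of $X$.
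\end{proof}

This leaves one case, which we have not decided.

\begin{ques}
Is every normal space with countable extent and a rank $2$ diagonal submetrizable?
\end{ques}

\section{Examples and Applications}\label{sec:ex}

\subsection{Every Finite Rank}

Part (1) below proves the conjecture of Arhangel'skii and Buzyakova. For $n=1$, parts (1) and (2) are further counterexamples to Bella's question. In (2) the diagonal cannot be a zero-set, by Martin's theorem \cite{Martin} that a separable space with a zero-set diagonal is submetrizable.

\begin{theorem}\label{th:ranks}
Let $n\ge1$. Among the locally compact, locally countable spaces of size $\cont$ with countable extent there are:

(1) a space with a zero-set diagonal of strong rank $n$ but not rank $n+1$;

(2) a separable space with a regular $G_\delta$-diagonal of strong rank $n$ but not rank $n+1$;

(3) a space whose diagonal has rank $n$ but not strong rank $n$, and is a zero-set if $n\ge2$; and

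(4) a space whose diagonal has rank $2$ but is not a regular $G_\delta$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:represent} it suffices to find suitable templates. Let $Y$ consist of points $\ell_0,\ldots,\ell_n$ and isolated points $w_{i,j}$, for $1\le i\le n$ and $j\in\omega$. The basic neighborhoods of $\ell_k$ are the sets
\[ V_m(\ell_k)=\{\ell_k\}\cup\{w_{i,j}\in Y: i\in\{k,k+1\},\ j\ge m\}. \]
So the sequence $(w_{i,j})_j$ converges to both $\ell_{i-1}$ and $\ell_i$. Let $F$ consist of $\ell_0$, $\ell_n$ and all the $w_{i,j}$. It is dense in $Y$.

Let $\V_m$ be the cover by the sets $V_m(\ell_k)$ and the singletons $\{w_{i,j}\}$. If $m>j$ then the only member of $\V_m$ containing $w_{i,j}$ is its singleton. Also $\St^n(\ell_0,\V_m)=\bigcup_{k<n}V_m(\ell_k)$, which omits $\ell_n$. So the template has rank $n$, whichever fine topology we put on $F$. On the other hand, any neighborhoods of $\ell_{i-1}$ and $\ell_i$ meet. Hence, for every open cover $\V$ of $Y$, the set $\St^n(\ell_0,\V)$ is a neighborhood of $\ell_{n-1}$, and $\ell_n\in\St^{n+1}(\ell_0,\V)$. So the template does not have rank $n+1$.

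For (1) and (2) make $F$ discrete. Then rank $n$ implies that the template has strong rank $n$ and is regular. Use $X_d$ for (1) and $X_s$ for (2).

For (3) let $\ell_n$ keep its neighborhoods $V_m(\ell_n)$, and isolate all other points of $F$. For every open cover $\V$, the set $\St^n(\ell_0,\V)$ contains all but finitely many $w_{n,j}$, so it meets every fine neighborhood of $\ell_n$. Thus strong rank $n$ fails. If $n\ge2$ then the template is regular, so $X_d$ has a zero-set diagonal. Indeed, for a pair containing some $w_{i,j}$ use $\V_{j+1}$ and the fine open sets $\{w_{i,j}\}$ and $F\setminus\{w_{i,j}\}$. For the pair $\ell_0,\ell_n$ use $\V_0$ and the fine open sets $\{\ell_0\}$ and $V_0(\ell_n)$.

For (4) take $n=2$ and give $F$ the subspace topology, in which it is the sum of two convergent sequences. Every neighborhood of $\ell_1$ meets all fine neighborhoods of $\ell_0$ and of $\ell_2$, so the template is not regular.
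\end{proof}

\subsection{No Further Implications}

Arhangel'skii and Buzyakova \cite{AB} found a rank $3$ diagonal that is not a zero-set. In fact no rank is enough. The template for this is a variant of Roy's lattice space \cite{Roy}.

\begin{exam}\label{ex:inf}
There is a separable, locally compact, locally countable space with countable extent whose diagonal has infinite rank but is not a zero-set.
\end{exam}

\begin{proof}
Fix $h:\mathbb{Q}\to\mathbb{Z}$ such that every $h^{-1}(k)$ is dense. Let $Y=\mathbb{Q}\cup\{p_-,p_+\}$, with the following basic neighborhoods, where $m\ge1$:
\begin{align*}
V_m(x)&=\{y\in\mathbb{Q}:|y-x|<1/m,\ h(y)=h(x)\}&&\text{if $h(x)$ is odd},\\
V_m(x)&=\{y\in\mathbb{Q}:|y-x|<1/m,\ |h(y)-h(x)|\le1\}&&\text{if $h(x)$ is even},\\
V_m(p_\pm)&=\{p_\pm\}\cup\{y\in\mathbb{Q}:\pm h(y)\ge2m+1\}.
\end{align*}
Each of these sets contains a basic neighborhood of each of its points, so $Y$ is a first countable space. Let $F$ be $Y$ with the discrete topology, and let $\V_m=\{V_m(y):y\in Y\}$.

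For rational $x$, the set $V_m(x)$ has diameter at most $2/m$, and $h$ varies by at most $2$ on it. So if $m>|h(x)|+n$ then $\St^n(x,\V_m)$ consists of rationals within $2n/m$ of $x$. Similarly, if $m\ge n$ then $\St^n(p_+,\V_m)$ consists of $p_+$ and rationals at which $h$ is positive. Hence the template has rank $n$ for every $n$, and the diagonal of $X_s$ has infinite rank.

Suppose $f:Y\to\mathbb{R}$ is continuous, with $f(p_-)=0$ and $f(p_+)=1$. Choose $m$ such that $f<1/3$ on $V_m(p_-)$ and $f>2/3$ on $V_m(p_+)$, and let $\varepsilon=1/(3(2m+1))$. There are non-empty open intervals $J_{-m}\supseteq J_{-m+1}\supseteq\cdots\supseteq J_m$ such that $f$ varies by at most $\varepsilon$ on $\{y\in J_i\cap\mathbb{Q}:|h(y)-2i|\le1\}$. To get $J_i$, use continuity at a point of $h^{-1}(2i)$ in the preceding interval. For each odd $k$ with $|k|\le2m+1$ pick $y_k$ in $J_m\cap h^{-1}(k)$. Then $|f(y_{2i+1})-f(y_{2i-1})|\le\varepsilon$ whenever $|i|\le m$. Summing, $f(y_{2m+1})-f(y_{-2m-1})\le1/3$, which contradicts the choice of $m$.

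So no continuous function separates $p_-$ from $p_+$. By Theorem~\ref{th:represent}(5), $X_s$ is not submetrizable. It is separable, so by Martin's theorem its diagonal is not a zero-set.
\end{proof}

\begin{theorem}\label{th:complete}
Let $P$ and $P'$ be among the properties appearing in \eqref{eq:imp}. If every locally compact, locally countable space with countable extent and property $P$ has property $P'$, then $P'$ follows from $P$ by a chain of implications in \eqref{eq:imp}.
\end{theorem}

\begin{proof}
The first two lines of \eqref{eq:imp} arrange submetrizability, infinite rank, the finite ranks and the strong ranks in a linear order. By Theorem~\ref{th:ranks}(1) and (3), and Example~\ref{ex:inf}, none of these implies a stronger one. It remains to place the zero-set and regular $G_\delta$ properties. By Theorem~\ref{th:ranks}(1), with $n=1$, neither implies rank $2$ or anything stronger. By Example~\ref{ex:inf}, the only other property that implies a zero-set diagonal is submetrizability. By Theorem~\ref{th:ranks}(4), neither rank $2$ nor anything weaker implies a regular $G_\delta$-diagonal.
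\end{proof}

\subsection{Moore Spaces}

The examples of ranks $2$ and $3$ in \cite{AB} are separable Moore spaces, and it is shown there that every Moore space has a rank $2$ diagonal. The spaces of Theorem~\ref{th:ranks} are not Moore, since a Moore space with countable extent is metrizable. If we give up countable extent, a category argument can replace the recursion. We link copies of the Cantor tree in a row, in the manner of Jones \cite{Jones}.

\begin{theorem}
For every $n\ge2$ there is a separable, locally compact Moore space whose diagonal has rank exactly $n$.
\end{theorem}

\begin{proof}
Take pairwise disjoint Bernstein sets $T,B_1,\ldots,B_{n-1}$, and put $B_0=B_n=T$. Let
\[ M=\big(2^{<\omega}\times\{1,\ldots,n\}\big)\cup\bigcup_{k=0}^n\big(B_k\times\{k\}\big). \]
The points of the first part are isolated. For $r$ in $B_k$ the basic neighborhoods of $(r,k)$ are
\[ N_m(r,k)=\{(r,k)\}\cup\{(r\res j,i): j\ge m,\ i\in\{k,k+1\},\ 1\le i\le n\}. \]
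Distinct sets $N_0(r,k)$ have finite intersection; for $N_0(t,0)$ and $N_0(t,n)$ this uses $n\ge2$. So $M$ is Hausdorff, locally compact and separable. Let $\V_m$ consist of the sets $N_m(r,k)$ and the singletons of isolated points. These covers form a development.

They also witness rank $n$. If $m$ exceeds the length of $s\in2^{<\omega}$, then $\St^n((s,i),\V_m)=\{(s,i)\}$. For $r$ in $B_k$, the first coordinate of every point of $\St^n((r,k),\V_m)$ extends $r\res m$. This deals with all pairs except $(t,0)$ and $(t,n)$, for $t$ in $T$. By induction on $i\ge1$, the isolated points of $\St^i((t,0),\V_m)$ have second coordinate at most $i$, and its other points have second coordinate less than $i$. So $(t,n)\notin\St^n((t,0),\V_m)$.

Now let $\U$ be any open cover. Let $E_{k,m}$ be the set of $r$ in $B_k$ for which $N_m(r,k)$ lies in a member of $\U$. These sets increase with $m$, and their union is $B_k$. Let $G(\U)$ be the union of all open $O\subseteq2^\omega$ for which there is an $m$ such that each of $E_{1,m},\ldots,E_{n-1,m}$ is dense in $O$. Each $B_k$ is non-meager in every non-empty open set, so by shrinking $n-1$ times we find such an $O$, non-empty, inside any given non-empty open set. Thus $G(\U)$ is dense and open.

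Suppose $t\in T\cap G(\U)$, with witnesses $O\ni t$ and $m$. Choose $j\ge m$ with $t\in E_{0,j}\cap E_{n,j}$. For $0<k<n$ choose $r_k$ in $E_{k,m}$ extending $t\res j$. The consecutive pairs in the sequence
\[ (t,0),\ (t\res j,1),\ (t\res j,2),\ \ldots,\ (t\res j,n),\ (t,n) \]
lie in $N_j(t,0)$, $N_m(r_1,1)$, \ldots, $N_m(r_{n-1},n-1)$ and $N_j(t,n)$, respectively. Hence $(t,n)\in\St^{n+1}((t,0),\U)$. Finally, $T$ meets every countable intersection of dense open sets, so one $t$ works for any countable family of covers. Therefore $M$ has no rank $n+1$ diagonal.
\end{proof}

\end{document}
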